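\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage[british]{babel}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\mc}{\mathcal}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Rel}{{\sf Rel}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{pro}[thm]{PROPOSITION}

\newenvironment{proof}{\noindent PROOF:\begin{quotation}\noindent}{$\Box$\end{quotation}}

\title{Demonic composition and inclusion: a short proof of non-finite axiomatisability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch, Mikul\'as and Stokes proved that algebras of binary relations under demonic composition and ordinary inclusion have no finite axiomatisation, with or without a constant for the identity. Their proof uses representation games and an ultraproduct of infinite structures. We give a short, direct proof. For each $n\geq 3$ we define a non-representable structure with $2n+3$ elements, from which any one of $n-2$ elements may be deleted to leave a representable substructure. The representation is given by a four-line table. The argument also covers a constant for the empty relation, and rules out universal axiomatisations with a bounded number of variables.
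\end{abstract}

In what follows, $\Rel(X)$ is the set of binary relations on a non-empty base $X$, and $1'$ is the diagonal. For $s\in\Rel(X)$ and $x\in X$, the \emph{image} of $x$ under $s$ is $s(x)=\set{y:(x,y)\in s}$, and $\dom(s)=\set{x:s(x)\neq\emptyset}$.

\section{Introduction}

By a theorem of Zarecki\u{\i} \cite{zarecki}, every ordered semigroup is isomorphic to a set of binary relations under inclusion and ordinary composition~$\comp$, so finitely many axioms describe such algebras. When relations model non-deterministic programs and termination matters, ordinary composition gives way to \emph{demonic composition}~$*$, defined by
\begin{equation}\label{eq:demonic}
(s*t)(x)=\begin{cases}
(s\comp t)(x)&\text{if } s(x)\subseteq\dom(t),\\
\emptyset&\text{otherwise.}
\end{cases}
\end{equation}
This operation has $1'$ as a two-sided identity and $\emptyset$ as a two-sided zero, but it is not monotonic in its first argument with respect to inclusion.

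For a signature $S$ contained in $(\subseteq,*,1',\emptyset)$, let $R(S)$ be the class of structures that embed in some $\Rel(X)$, with the symbols of $S$ given their relational meanings. Such structures are \emph{representable}, and the embeddings are \emph{representations}. In abstract structures we write $\leq$ and $0$ for $\subseteq$ and $\emptyset$. Note that $R(S)$ is closed under substructures.

Hirsch, Mikul\'as and Stokes \cite[Theorem 4.6]{HMS} showed that neither $R(\subseteq,*)$ nor $R(\subseteq,*,1')$ is finitely axiomatisable. Theirs is the only earlier proof that we know of. It starts from the valid laws
\begin{equation}\label{eq:law}
\Bigl(a_1\leq a_m\wedge\bigwedge_{1\leq i<m}a_i\leq a_{i+1}*b\Bigr)\rightarrow a_1*b\leq a_m*b\qquad(m\geq 1)
\end{equation}
and orders free monoids so as to violate them. Most of the work lies in showing that these monoids are nearly representable. A representation game is set up, a strategy for long plays is verified by an induction with four hypotheses, and the strategy is transferred to a countable elementary substructure of an ultraproduct.

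We keep the obstruction \eqref{eq:law}, but violate it in a finite structure where almost every product is zero. Demonic composition makes such products easy to represent: if every non-empty image under $s$ contains a point outside $\dom(t)$, then $s*t=\emptyset$. As a result, the representations we need can simply be written down.

Several ingredients have precedents. The laws \eqref{eq:law}, their validity (Lemma~\ref{lem:nonrep} below is essentially \cite[Lemmas 4.1, 4.2]{HMS}) and the pattern of our ordering come from \cite{HMS}. Finite structures with a very similar multiplication were used by Hirsch and \v{S}emrl \cite[Section 3]{HS} for a different signature, ordinary composition with demonic refinement; their proof goes through a complete infinite axiomatisation and an ultraproduct. Looking for non-representable algebras whose small subalgebras are representable is a standard method in algebraic logic, see for example J\'onsson \cite{jonsson} and Andr\'eka \cite{andreka}. Our contribution is the choice of structures and the representation in Lemma~\ref{lem:rep}.

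Section~\ref{sec:neg} contains the whole proof. The only result it quotes is the \L{}o\'s--Tarski preservation theorem. In Section~\ref{sec:open} a small change to one of the structures answers a question raised in \cite{HMS}.

\section{$R(\subseteq,*)$ and $R(\subseteq,*,1')$ have no finite axiomatisation}\label{sec:neg}

\subsection*{Non-representable structures}

For $n\geq 3$, let $\mc A_n=(A_n,\leq,*,1',0)$ have the $2n+3$ elements
\[
0,\quad 1',\quad t,\quad s_1,\ldots,s_n,\quad p_1,\ldots,p_n.
\]
The element $1'$ is a two-sided identity, $s_i*t=p_i$ for $1\leq i\leq n$, and all remaining products are $0$. The element $0$ is least, and the only strict inequalities between non-zero elements are
\begin{equation}\label{eq:order}
s_1<s_n\qquad\text{and}\qquad s_i<p_{i+1}\quad(1\leq i<n).
\end{equation}
No element occurs on both the left and the right of these inequalities, so $\leq$ is a partial order.

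\begin{lemma}\label{lem:nonrep}
The $(\leq,*)$-reduct of $\mc A_n$ is not representable.
\end{lemma}

\begin{proof}
Suppose it is, and identify each element with the relation representing it. For $1\leq i<n$ we have $s_i\subseteq p_{i+1}=s_{i+1}*t$, so
\[
\dom(s_i)\subseteq\dom(p_{i+1})\subseteq\dom(s_{i+1}).
\]
Hence $\dom(s_1)\subseteq\dom(s_{n-1})\subseteq\dom(p_n)$. Let $(x,y)\in p_1=s_1*t$. Then $x\in\dom(s_1)\subseteq\dom(s_n*t)$, so $s_n(x)\subseteq\dom(t)$ by \eqref{eq:demonic}. Also $(x,y)\in s_1\comp t\subseteq s_n\comp t$. Therefore $(x,y)\in s_n*t=p_n$. This shows $p_1\subseteq p_n$, although $p_1\not\leq p_n$ in $\mc A_n$.
\end{proof}

\subsection*{Representing the substructures}

Let $1<j<n$. The element $s_j$ is a product only as $1'*s_j$ or $s_j*1'$, so deleting it from $\mc A_n$ leaves a substructure $\mc B_{n,j}$. The deletion cuts the chain of domains in the proof above. Our representation has a point $x$ at which the chain is intact, and which witnesses all but one of the required non-inclusions among the $s_i$ and $p_i$. A second point $y$ uses the cut to witness $p_1\not\leq p_n$.

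\begin{lemma}\label{lem:rep}
For $1<j<n$, we have $\mc B_{n,j}\in R(\subseteq,*,1',\emptyset)$.
\end{lemma}

\begin{proof}
Take a base of $n+4$ points $x,y,\bot,u_0,\ldots,u_n$. Let $0^\theta$ be empty, let $(1')^\theta$ be the diagonal, and let $t^\theta$ have domain $\set{u_1,\ldots,u_n}$, with
\[
t^\theta(u_i)=\set{u_{i-1},\bot}.
\]
For each remaining element $a$, the relation $a^\theta$ has domain contained in $\set{x,y}$ and is given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
a&a^\theta(x)&a^\theta(y)\\ \hline
s_i\quad(i<n,\ i\neq j)&\set{u_i}&\set{u_i}\text{ if }i<j,\text{ otherwise }\emptyset\\
p_i\quad(i<n)&\set{u_{i-1},\bot}&\set{u_{i-1},\bot}\text{ if }i\leq j,\text{ otherwise }\emptyset\\
s_n&\set{u_1,u_n}&\set{u_1,\bot}\\
p_n&\set{u_0,u_{n-1},\bot}&\emptyset
\end{array}
\]

\emph{Products.} We check that $a^\theta*b^\theta=(a*b)^\theta$. This is clear if $a$ or $b$ is $0$ or $1'$. Otherwise $\bot\notin\dom(b^\theta)$, and there are three cases.
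\begin{itemize}
\item $a$ is $t$ or some $p_i$. Every non-empty image under $a^\theta$ contains $\bot$, so $a^\theta*b^\theta=\emptyset$.
\item $a=s_i$ and $b\neq t$. The images under $a^\theta$ avoid $\set{x,y}\supseteq\dom(b^\theta)$, so $a^\theta*b^\theta=\emptyset$.
\item $a=s_i$ and $b=t$, where $i\neq j$. The entry $s_n^\theta(y)$ contains $\bot$, which gives $(s_n^\theta*t^\theta)(y)=\emptyset=p_n^\theta(y)$. Every other entry for $s_i$ lies within $\dom(t^\theta)$, and $t^\theta$ carries it onto the entry for $p_i$ in the same column. So $s_i^\theta*t^\theta=p_i^\theta$.
\end{itemize}

\emph{Order.} We check that $a^\theta\subseteq b^\theta$ if and only if $a\leq b$; this also makes $\theta$ injective. Only $0$ is represented by the empty relation, and each of $(1')^\theta$ and $t^\theta$ is disjoint from all the other relations. So it remains to compare distinct elements $a,b$ of the table. From the $x$ column, $a^\theta(x)\subseteq b^\theta(x)$ holds exactly when $(a,b)$ is
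\[
(s_i,p_{i+1})\quad(i<n,\ i\neq j),\qquad(s_1,s_n)\qquad\text{or}\qquad(p_1,p_n).
\]
Now compare these pairs in the $y$ column. For $(s_i,p_{i+1})$ the inclusion holds: it reads $\set{u_i}\subseteq\set{u_i,\bot}$ if $i<j$, and its left side is empty if $i>j$. For $(s_1,s_n)$ it reads $\set{u_1}\subseteq\set{u_1,\bot}$, and holds. For $(p_1,p_n)$ it reads $\set{u_0,\bot}\subseteq\emptyset$, and fails. The surviving pairs are precisely those of \eqref{eq:order} that lie in $\mc B_{n,j}$.
\end{proof}

A \emph{universal sentence in $k$ variables} is one of the form $\forall v_1\ldots\forall v_k\,\varphi$ with $\varphi$ quantifier-free. The \L{}o\'s--Tarski theorem \cite[Section 6.5]{hodges} states that a first-order sentence whose class of models is closed under substructures is logically equivalent to a universal sentence.

\begin{thm}\label{thm:main}
Let $(\subseteq,*)\subseteq S\subseteq(\subseteq,*,1',\emptyset)$. Then $R(S)$ is not finitely axiomatisable. Nor, for any $k<\omega$, is it axiomatised by a set of universal sentences in $k$ variables.
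\end{thm}

\begin{proof}
We prove the second statement first, regarding all structures as $S$-structures. Let $n=k+3$, and let $\forall v_1\ldots\forall v_k\,\varphi$ be any universal sentence in $k$ variables that is valid over $R(S)$. Any $k$ elements of $\mc A_n$ omit one of the $k+1$ elements $s_2,\ldots,s_{n-1}$, and so lie in some $\mc B_{n,j}$. By Lemma~\ref{lem:rep} they satisfy $\varphi$ in $\mc B_{n,j}$, and hence in $\mc A_n$, because $\varphi$ is quantifier-free. Thus $\mc A_n$ satisfies all such sentences, whereas $\mc A_n\notin R(S)$ by Lemma~\ref{lem:nonrep}.

If finitely many first-order sentences defined $R(S)$, their conjunction would be preserved under substructures. By the \L{}o\'s--Tarski theorem it would be equivalent to a universal sentence, which we have just shown to be impossible.
\end{proof}

\section{Open problems}\label{sec:open}

It is asked in \cite[Section 5]{HMS} whether $R(\subseteq,*)$ is defined by the laws \eqref{eq:law} together with partial order, associativity and right monotonicity ($a\leq b\rightarrow c*a\leq c*b$). A variant of $\mc A_3$ shows that it is not. This is not needed for Theorem~\ref{thm:main}.

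\begin{pro}
There is a non-representable $(\leq,*)$-structure with ten elements that satisfies all of these axioms.
\end{pro}

\begin{proof}
Add to $\mc A_3$ an element $r$, above $0$ and incomparable with the other elements. Keep $1'$ as the identity, put $s_1*t=p_1$, $s_2*r=p_2$ and $s_3*t=p_3$, and let all remaining products be $0$. We still have $\dom(p_2)\subseteq\dom(s_2)$ in any representation, so the proof of Lemma~\ref{lem:nonrep} shows that none exists.

The structure is partially ordered. It is associative, since any product of three elements other than $1'$ is $0$, however bracketed. If $a<b$ then $a\in\set{0,s_1,s_2}$, so $c*a=0$ unless $c=1'$; this gives right monotonicity. Finally, a failure of \eqref{eq:law} requires $a_1<a_m$ (so $m\geq2$), $b\neq 1'$ and $a_1*b\neq0$. Hence $(a_1,b)$ is $(s_1,t)$ or $(s_2,r)$. In the first case $a_2*b\in\set{0,t,p_1,p_3}$, and in the second $a_2*b\in\set{0,r,p_2}$. Either way the premise $a_1\leq a_2*b$ is false.
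\end{proof}

It would be interesting to have a transparent infinite axiomatisation of $R(\subseteq,*)$, like the one found in \cite{HS} for ordinary composition with demonic refinement. The representations in Lemma~\ref{lem:rep} have finite bases, and we do not know whether every finite member of $R(\subseteq,*)$ has such a representation.

\end{document}
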